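\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\CJ}{\op{CJ}}
\newcommand{\CM}{\op{CM}}
\newcommand{\Id}{\op{Id}}
\newcommand{\DM}{\op{DM}}
\newcommand{\PTh}{\op{PTh}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\begin{abstract}
We prove that the free lattice $\mbf F_n$ of finite rank $n$ is the only finitely generated model of its first-order theory, as conjectured by Nation and Paolini. More generally, every finitely generated projective lattice is first-order rigid. For $\mbf F_n$ we show that one sentence, together with the universal theory, already determines the lattice among the finitely generated ones. Finally, we answer another question of Nation and Paolini by showing that the ideal lattice and the Dedekind-MacNeille completion of $\mbf F_n$ have the same positive theory.
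\end{abstract}

\title{First-Order Rigidity of Free and Projective Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finitely generated structure is \emph{first-order rigid} if every finitely generated structure elementarily equivalent to it is isomorphic to it. Free objects may or may not have this property. Free abelian groups of finite rank have it, while non-abelian free groups do not, by the solution of Tarski's problem \cite{KM06,Sela06}. For rigidity among arithmetic groups see \cite{ALM19}.

The model theory of the free lattices $\mbf F_n$ was initiated by Nation and Paolini in \cite{NP1}, around the following three questions.
\begin{enumerate}[(A)]
\item Do positive sentences detect the rank of a free lattice?
\item Is $\mbf F_n$ first-order rigid?
\item Is the theory of $\mbf F_n$, or some fragment of it, decidable?
\end{enumerate}

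Questions (A) and (C) have since been settled by the same authors. They separated $\mbf F_3$ from $\mbf F_4$ by a positive $\exists\forall$-sentence in \cite{NP1}, and $\mbf F_n$ from $\mbf F_{n+1}$ for every $n$ in \cite{NP2}. For $n \geq 3$ they proved that the universal theory of $\mbf F_n$ is decidable \cite{NP2} and that the full theory is not \cite{NP3}.

On Question (B) two partial results were known. Every model of $\op{Th}(\mbf F_n)$ has a canonical homomorphism into the profinite-bounded completion of $\mbf F_n$ \cite[Theorem~1.3]{NP1}, and a finitely generated \emph{projective} lattice elementarily equivalent to $\mbf F_n$ is isomorphic to it \cite[Theorem~1.5]{NP2}. A positive answer was conjectured in \cite{NP1}, and the question is recorded as open in \cite[Problem~1.6]{NP2} and \cite[Problem~1.2]{NP3}. Our main theorem proves the conjecture, and extends it to all finitely generated projective lattices. By a theorem of McKenzie \cite{McKenzie}, these are exactly the finitely generated sublattices of free lattices.

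\begin{theorem}\label{main}
Let\/ $\mbf P$ be a finitely generated sublattice of a free lattice. If\/ $\mbf K$ is a finitely generated lattice and $\mbf K \equiv \mbf P$, then $\mbf K \cong \mbf P$. In particular, $\mbf F_n$ is first-order rigid for every $1 \leq n < \omega$.
\end{theorem}

Nothing is assumed about $\mbf K$ beyond finite generation. The free generators of $\mbf F_n$ form a definable set of size $n$, so it follows that $\mbf F_n$ has no proper finitely generated elementary extension. This contains \cite[Conjecture~1.6]{NP1}.

For free lattices, a small part of the theory is enough.

\begin{theorem}\label{one_sentence}
For every $3 \leq n < \omega$ there is a sentence $\sigma_n$ such that, up to isomorphism, $\mbf F_n$ is the only finitely generated lattice satisfying $\sigma_n$ and the universal theory of\/ $\mbf F_3$.
\end{theorem}

By the results on (C) quoted above, this set of axioms is decidable, although $\op{Th}(\mbf F_n)$ is not. We have not been able to dispense with the universal sentences, and we leave open the following question (on the terminology see \cite{Nies}).

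\begin{question}
Is $\mbf F_n$ quasi-finitely axiomatizable for $n \geq 3$, that is, does a single sentence characterize it among the finitely generated lattices?
\end{question}

We describe the idea behind both theorems. Canonical joinands and meetands are first-order definable, a fact also used in \cite{NP3}. So an element of a model of $\op{Th}(\mbf F_n)$ has a ``canonical form'', but this may be an infinitely wide or infinitely deep tree. In a finitely generated model, infinite width is easily excluded. Depth is governed by certain definable sets $A(y)$, which are finite in $\mbf F_n$. The main step, Proposition~\ref{key}, shows that an infinite $A(y)$ would produce a copy of $\mbf F_4$, with whose help infinitely many elements of $A(y)$ could be placed at depth two in the canonical form of a single element. This contradicts finite width.

\medskip

Finally, we return to positive logic. Write $\PTh(\mbf L)$ for the positive theory of $\mbf L$, $\Id(\mbf L)$ for its ideal lattice and $\DM(\mbf L)$ for its Dedekind-MacNeille completion. In \cite{NP1} it is proved that $\PTh(\Id(\mbf F_n)) \subseteq \PTh(\DM(\mbf F_n))$ and that the two lattices are not elementarily equivalent, and Question~1.5 there asks whether the inclusion is an equality. We show that it is.

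\begin{theorem}\label{positive}
For $3 \leq n < \omega$ we have
\[ \PTh(\mbf F_n) \subsetneq \PTh(\DM(\mbf F_n)) = \PTh(\Id(\mbf F_n)). \]
Furthermore, there are a positive $\exists\forall$-sentence and a positive $\forall\exists$-sentence, each true in these three lattices and false in $\mbf F_m$, $\DM(\mbf F_m)$ and\/ $\Id(\mbf F_m)$ whenever $n<m<\omega$.
\end{theorem}

That $\mbf F_n$ and $\DM(\mbf F_n)$ have different positive theories is \cite[Theorem~1.3]{NP1}, and the $\exists\forall$ statement for the free lattices themselves is \cite[Theorem~1.4]{NP2}.

\section{Notation and preliminaries}

Lattices are denoted by boldface letters and are structures in the language $\{\join,\meet\}$. Ideals and filters are nonempty, and $\dn a$, $\up a$ are the principal ones. Our reference for free lattices is \cite{FJN}. Whitman's condition reads:
\[ \mathrm{(W)} \qquad a = \bigwedge_{i\leq k} a_i \leq \bigvee_{j \leq l} b_j = b \ \text{ implies that some } a_i \leq b \text{ or some } b_j \geq a. \]
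It follows from its instance with two meetands and two joinands, so it is a single first-order sentence. A finite tuple $\mbf x$ of length at least $3$ is \emph{independent} if $x_i \nleq \bigvee_{j \neq i} x_j$ and $\bigwedge_{j \neq i} x_j \nleq x_i$ for all $i$.

\begin{fact}[Whitman \cite{W1,W2}, see {\cite[Chapter~I]{FJN}}]\label{whitman} \
\begin{enumerate}[(1)]
\item Free lattices satisfy $\mathrm{(W)}$, and their generators are join prime and meet prime.
\item In a lattice satisfying $\mathrm{(W)}$, an independent tuple freely generates a free sublattice.
\item $\mbf F_3$ contains a copy of\/ $\mbf F_\omega$, and hence an infinite antichain.
\end{enumerate}
\end{fact}

\begin{fact}[McKenzie \cite{McKenzie}, see {\cite[Chapter~II]{FJN}}]\label{bounded}
Let\/ $\mbf P$ be a finitely generated sublattice of a free lattice $\mbf F$ and let $a \in F$. Then $\{p \in P : a \leq p\}$ is empty or has a least element $\beta(a)$, and dually.
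\end{fact}

The following notions make sense in every lattice.

\begin{definition}
An element $p$ of an ideal $I$ is \emph{prime in $I$} if, for all $a,b \in I$, $p \leq a \join b$ implies $p \leq a$ or $p \leq b$. We say that $p$ is \emph{prime under $w$} if it is prime in $\dn w$. We let:
\begin{align*}
\CJ(w) &= \text{the set of maximal elements among those prime under } w,\\
A(y) &= \{ u : u \leq y \leq w \text{ and } u \in \CJ(w) \text{ for some } w\},\\
N(p) &= \{ w : p \leq w \text{ and } p \text{ is not prime under } w \}.
\end{align*}
The duals of ``prime under $w$'', $\CJ(w)$ and $A(y)$ are called \emph{coprime over $w$}, $\CM(w)$ and $A^{\mathrm{op}}(y)$.
\end{definition}

All these sets are uniformly first-order definable. In a free lattice, $\CJ(w)$ and $\CM(w)$ are the sets of canonical joinands and canonical meetands of $w$. Notice that $N(p)$ is upward closed, and that either $\CJ(w) = \{w\}$ or $w \notin \CJ(w)$.

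\begin{lemma}\label{basic} Let\/ $\mbf L$ be a lattice.
\begin{enumerate}[(1)]
\item If $p$ is prime under $w$ and $p \leq v \leq w$, then $p$ is prime under $v$. In particular, the elements of $A(y)$ are prime under $y$.
\item If $S$ is a finite nonempty antichain whose elements are prime under $\bigvee S$, then $\CJ(\bigvee S) = S$.
\item If\/ $\mbf L$ satisfies $\mathrm{(W)}$, and an ideal $I$ contains $a = a_1 \meet \dots \meet a_k$ but none of the $a_i$, then $a$ is prime in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear. For (2), every element prime under $\bigvee S$ lies below a member of $S$. For (3), if $a \leq b \join c \in I$, then no $a_i$ is below $b \join c$, so $a \leq b$ or $a \leq c$.
\end{proof}

The next lemma is a form of the induction which underlies Whitman's canonical form, carried out over an arbitrary set of generators.

\begin{lemma}\label{subterms}
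Let\/ $\mbf L$ satisfy $\mathrm{(W)}$, let $w$ be the value of a term $t$ over $Y \subseteq L$, and let $T$ be the finite set of values of subterms of $t$.
\begin{enumerate}[(1)]
\item If $I$ is an ideal containing $w$, then $w \leq \bigvee S$ for some nonempty $S \subseteq T \cap I$, each of whose elements either belongs to $Y$, or has the form $a \meet b$ with $a, b \notin I$ (and so is prime in $I$).
\item If $u \in \CJ(w)$, then $u \in T$, or else $u \leq y \leq w$ for some $y \in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $t$. If $t$ is a variable, take $S = \{w\}$. If $t$ is a join, both joinands have their values in $I$, and we take the union of the two sets. Suppose that $t$ is a meet of terms with values $a$ and $b$. If one of $a,b$ is in $I$, the set obtained for it works for $w$. Otherwise take $S = \{w\}$.

For (2), apply (1) to $I = \dn w$. Then $u \leq s$ for some $s \in S$. If $s \notin Y$, then $s$ is prime under $w$, and $u = s$ by maximality.
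\end{proof}

\section{Tame lattices}

In this section we isolate a sentence $\sigma$ which holds in all the lattices $\mbf P$ of Theorem~\ref{main}.

\begin{definition}\label{tame}
A lattice is \emph{tame} if it satisfies $\mathrm{(W)}$, the following condition, and its dual: for every $y$ there is a finite set $J(y)$ such that, for every $w \geq y$, we have $y \leq \bigvee S$ for some nonempty set $S \subseteq J(y)$ of elements prime under $w$.
\end{definition}

\begin{lemma}\label{free_tame}
Free lattices and their finitely generated sublattices are tame.
\end{lemma}

\begin{proof}
In a free lattice $\mbf F$, let $J(y)$ be the set of values of the subterms of a term for $y$ over the free generators. As the generators are join prime, Lemma~\ref{subterms}(1) with $I = \dn w$ gives the required set $S$.

Let $\mbf P$ be a finitely generated sublattice of $\mbf F$, and let $\beta$ be as in Fact~\ref{bounded}. If $w \in P$ and $p$ is prime under $w$ in $\mbf F$, then $\beta(p)$ exists and $p \leq \beta(p) \leq w$. Moreover $\beta(p)$ is prime under $w$ in $\mbf P$, because $p$ and $\beta(p)$ have the same upper bounds in $P$. So for $y \in P$ we can use the set of those $\beta(p)$, $p \in J(y)$, which exist. The dual condition is proved dually, and (W) passes to sublattices.
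\end{proof}

\begin{lemma}\label{tame_finite}
In a tame lattice the following hold.
\begin{enumerate}[(1)]
\item $\CJ(w)$ is finite and nonempty, and $w = \bigvee \CJ(w)$.
\item $A(y)$ is finite.
\item $N(p)$ has finitely many minimal elements, every element of $N(p)$ lies above one of them, and they are coprime over $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $y = w$ in Definition~\ref{tame}, we write $w$ as a finite join of elements prime under $w$. Apply Lemma~\ref{basic}(2) to the maximal ones among them.

(2) Let $u \leq y \leq w$ with $u \in \CJ(w)$, and let $S \subseteq J(y)$ be as in Definition~\ref{tame}. Then $u \leq s$ for some $s \in S$, and $u = s$ by maximality. Thus $A(y) \subseteq J(y)$.

(3) Let $w \in N(p)$, say $p \leq a \join b \leq w$ with $p \nleq a$ and $p \nleq b$. Choose $S \subseteq J(p)$ consisting of elements prime under $a \join b$, with $p \leq \bigvee S$. Each $s \in S$ lies below $a$ or below $b$, so $p \nleq s$. Hence $\bigvee S \in N(p)$ and $\bigvee S \leq w$. There are finitely many possible sets $S$, which gives the first two assertions. If $w$ is minimal in $N(p)$, then $w = a \join b$, and $w$ is coprime over $p$ by the dual of Lemma~\ref{basic}(3).
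\end{proof}

We now show that suitable finite sets, however large, can be recovered from a single element.

\begin{lemma}\label{coding}
Let\/ $\mbf L$ satisfy $\mathrm{(W)}$, let $(x_0,x_1,x_2,x_3)$ be independent, and put $x^* = x_1 \join x_2 \join x_3$. Let $b \nleq x^*$, and let $G$ be a finite set such that every $g \in G$ satisfies $b \leq g \leq x_0$ and is prime under $g \join x^*$. Then there is $m \in L$ such that
\[ G \subseteq \bigcup \{ \CJ(t) : t \in \CM(m) \}. \]
\end{lemma}

\begin{proof}
We may assume $G \neq \emptyset$. By Fact~\ref{whitman}, the $x_i$ freely generate a free lattice, and we can choose pairwise incomparable elements $\ell_g$ ($g \in G$) in the sublattice generated by $x_1,x_2,x_3$. Put $x_* = x_1 \meet x_2 \meet x_3$. For $g \neq h$ we have $\ell_g \nleq x_0 \join \ell_h$, since otherwise the endomorphism of this free lattice which sends $x_0$ to $x_*$ and fixes $x_1,x_2,x_3$ would give $\ell_g \leq \ell_h$. Therefore the elements
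\[ t_g = g \join \ell_g \qquad (g \in G) \]
are pairwise incomparable. Let $m$ be their meet, so that $m \geq b \join x_*$. Then $m \nleq g$, because $x_* \nleq x_0$, and $m \nleq \ell_g$, because $b \nleq x^*$. By the duals of Lemma~\ref{basic}(3) and (2), each $t_g$ is coprime over $m$, and $\CM(m) = \{t_g : g \in G\}$.

It remains to see that $g \in \CJ(t_g)$. As $g \leq t_g \leq g \join x^*$, the element $g$ is prime under $t_g$. Suppose that $g \leq p$ and $p$ is prime under $t_g$. Then $p \leq g$ or $p \leq \ell_g$, and the latter would give $b \leq x^*$. So $p = g$.
\end{proof}

\begin{notation}\label{sigma}
We let $\sigma$ be the conjunction of\/ $\mathrm{(W)}$, of the following four first-order sentences, and of their duals.
\begin{enumerate}[\upshape(S1)]
\item For every $w$, the set $\CJ(w)$ is nonempty and has least upper bound $w$. If $u \in \CJ(w)$ and $u \neq w$, there is $r$ such that $u \nleq r$ and $\CJ(r) = \CJ(w) \setminus \{u\}$.
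\item If $N(p) \neq \emptyset$, there is $m$ such that $N(p) = \bigcup\{ \up t : t \in \CM(m)\}$.
\item If $D = A(y) \setminus \dn r$ is nonempty, there is $v$ such that $\CJ(v) \subseteq D$ and every element of $D$ lies above an element of $\CJ(v)$.
\item If $(x_0,x_1,x_2,x_3)$ is independent and $b \nleq x^* = x_1 \join x_2 \join x_3$, then for every $y$ there is $m$ such that $\bigcup \{ \CJ(t) : t \in \CM(m) \}$ contains the set
\[ G(y,b,\mbf x) = \{ g \in A(y) : b \leq g \leq x_0 \text{ and } g \text{ is prime under } g \join x^* \}. \]
\end{enumerate}
\end{notation}

\begin{proposition}\label{tame_sigma}
Every tame lattice satisfies $\sigma$.
\end{proposition}

\begin{proof}
We use Lemmas~\ref{basic} and~\ref{tame_finite} and their duals. For (S1) let $r$ be the join of $\CJ(w) \setminus \{u\}$. For (S2) let $m$ be the meet of the minimal elements of $N(p)$, which form a finite antichain of elements coprime over $p$. For (S3) let $v$ be the join of the minimal elements of the finite set $D$, which form an antichain of elements prime under $y$. Finally, (S4) is Lemma~\ref{coding}, since $A(y)$ is finite. Tameness is self-dual, so the dual sentences hold too.
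\end{proof}

\section{Finitely generated models of $\sigma$}

Throughout this section $\mbf K$ is a lattice which satisfies $\sigma$ and is generated by a finite set $Y$.

\begin{lemma}\label{width}
For every $w \in K$, the sets $\CJ(w)$ and $\CM(w)$ are finite. Consequently $w = \bigvee \CJ(w) = \bigwedge \CM(w)$.
\end{lemma}

\begin{proof}
Suppose that $\CJ(w)$ is infinite. Then it has an infinite subset $S$ whose elements all lie below exactly the same members of $Y$. Pick $u \in S$. As $u \neq w$, (S1) gives $r$ with $u \nleq r$ and $S \setminus \{u\} \subseteq \CJ(r)$. By Lemma~\ref{subterms}(2), all but finitely many $v \in \CJ(r)$ satisfy $v \leq y \leq r$ for some $y \in Y$. Taking such a $v$ in $S$, we get $u \leq y \leq r$, a contradiction. The argument for $\CM(w)$ is dual, and the last assertion follows from (S1) and its dual.
\end{proof}

\begin{proposition}\label{key}
For every $y_0 \in K$, the sets $A(y_0)$ and $A^{\mathrm{op}}(y_0)$ are finite.
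\end{proposition}

\begin{proof}
By duality it is enough to treat $A(y_0)$. Suppose that it is infinite. Fix a non-principal ultrafilter on $A(y_0)$, to which the words ``almost all $u$'' will refer. For each $u \in A(y_0)$ choose $w_u \geq y_0$ with $u \in \CJ(w_u)$, and define:
\begin{align*}
I &= \{ a \in K : a \leq w_u \text{ for almost all } u \},\\
I^+ &= \{ a \in I : u \leq a \text{ for almost all } u \},\\
I^- &= I \setminus I^+.
\end{align*}
Then $I$ is an ideal, $y_0 \in I^+$, and $I^+$ is closed under meets and upward closed in $I$. If $a \join b \in I^+$, then $u \leq a \join b \leq w_u$ for almost all $u$. Since $u$ is prime under $w_u$, it follows that $a \in I^+$ or $b \in I^+$. So $I^-$ is downward closed and closed under joins. In particular, by Lemma~\ref{width}, $\CJ(w)$ meets $I^+$ whenever $w \in I^+$. Let $y \in I^+$ be the join of the finite set $\{y_0\} \cup (Y \cap I)$.

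\smallskip\noindent
\underline{Claim 1}. No element of $I^+$ is prime in $I$.

\noindent
Let $p \in I^+$. The ultrafilter is non-principal, so $u < p \leq w_u$ for almost all $u$. For these $u$, the maximality of $u$ shows that $p$ is not prime under $w_u$, that is, $w_u \in N(p)$. By (S2) and Lemma~\ref{width}, $N(p)$ is a finite union of principal filters. Hence some $t \in N(p)$ lies below $w_u$ for almost all $u$. Then $t \in I$, and so $p$ is not prime in $I$.

\smallskip\noindent
\underline{Claim 2}. For every $c \in I$ there is $r \in I^-$ such that $r \nleq y \join c$.

\noindent
By Lemma~\ref{subterms}(1) and Claim~1, the ideal $I$ is generated by $(Y \cap I) \cup I^-$. If the claim failed for $c$, we would have $I = \dn w$ with $w = y \join c \in I^+$. An element of $\CJ(w) \cap I^+$ would then contradict Claim~1.

\smallskip\noindent
\underline{Claim 3}. For all $f \in I^+$ and $r \in I^-$ there is $f' \in I^+$ with $f' \leq f$ and $f \nleq f' \join r$.

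\noindent
Choose $v \in \CJ(f \join r) \cap I^+$. Then $v \nleq r$, and so $v \leq f$. By Claim~1 there are $a,b \in I$ with $v \leq a \join b$, $v \nleq a$ and $v \nleq b$. Since $a \join b \in I^+$, we may assume $a \in I^+$. Put $f' = a \meet f$. The element $v$ is prime under $f \join r$ and lies below neither $f'$ nor $r$. Thus $v \nleq f' \join r$, whence $f \nleq f' \join r$.

\smallskip\noindent
\underline{Claim 4}. For every $r \in I^-$ there is $a \in I^-$ such that $a \nleq r$ and $a \leq u$ for almost all $u$. Such an $a$ lies below every element of $I^+$.

\noindent
Almost all $u$ belong to $D = A(y_0) \setminus \dn r$. By (S3) and Lemma~\ref{width}, there is a finite subset of $D$ such that every element of $D$ lies above one of its members. So some $a \in D$ lies below almost all $u$. We have $a \leq y_0$, so $a \in I$. If $a$ were in $I^+$, then $u = a$ for almost all $u$, which is impossible. Finally, if $f \in I^+$, then $a \leq u \leq f$ for some $u$.

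\smallskip\noindent
\underline{Claim 5}. There is an independent tuple $(x_0,x_1,x_2,x_3)$ such that $x_0 \in I^+$ and $x_1,x_2,x_3 \in I^-$.

\noindent
Using Claim~2 and the closure of $I^-$ under joins, choose $r_0 \leq r_1 \leq \dots \leq r_8$ in $I^-$ such that
\[ r_0 \nleq y \qquad \text{and} \qquad r_i \nleq y \join r_{i-1} \quad (1 \leq i \leq 8). \]
Using Claim~3, choose $y = f_0 \geq f_1 \geq \dots \geq f_7$ in $I^+$ such that
\[ f_{i-1} \nleq f_i \join r_i \quad (1 \leq i \leq 7). \]
By Claim~4 there is $f_8 \in I^-$ with $f_8 \leq f_7$ and $f_8 \nleq r_8$. Put $z_i = f_i \join r_i$ for $1 \leq i \leq 8$. Then $z_1,\dots,z_7 \in I^+$ and $z_8 \in I^-$.

The $z_i$ are pairwise incomparable. Indeed, let $i<j$. Then $z_j \nleq z_i$, because $z_i \leq y \join r_{j-1}$. If $j \leq 7$, then $z_i \nleq z_j$ because $f_{j-1} \leq z_i$. If $j = 8$, then $z_i \nleq z_j$ because $z_i \in I^+$ and $z_8 \in I^-$.

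Now consider $e = f_8 \join r_0$, which lies below every $z_i$. We have $e \nleq f_i$, as $r_0 \nleq y$, and $e \nleq r_i$, as $f_8 \nleq r_8$. By the dual of Lemma~\ref{basic}(3), each $z_i$ is coprime over $e$. Together with incomparability, this gives
\begin{equation}\tag{$\star$}
\bigwedge_{j \neq i} z_j \nleq z_i \qquad (1 \leq i \leq 8).
\end{equation}
Rename $z_1, \dots, z_8$ as $c_0,c_1,c_2,c_3,d_3,d_2,d_1,d_0$, so that $d_0 = z_8$, and put
\[ x_j = c_j \meet \bigwedge_{k \neq j} d_k \qquad (0 \leq j \leq 3). \]
We have $\bigvee_{k \neq j} x_k \leq d_j$, while $x_j \nleq d_j$ by $(\star)$. Likewise $x_j \leq c_j$, while $\bigwedge_{k \neq j} x_k \nleq c_j$ by $(\star)$. So the tuple is independent. The element $x_0$ is a meet of elements of $I^+$, and $x_1,x_2,x_3 \leq d_0 \in I^-$. This proves Claim~5.

\smallskip\noindent
We can now conclude. Let $x^* = x_1 \join x_2 \join x_3 \in I^-$. By Claim~4 there is $b \nleq x^*$ which lies below almost all $u$. Almost all $u$ also satisfy $u \leq x_0$, since $x_0 \in I^+$. Moreover, almost all $u$ satisfy $u \join x^* \leq w_u$, and so are prime under $u \join x^*$. Thus $G(y_0,b,\mbf x)$ belongs to the ultrafilter, and it is infinite. But by (S4) it is contained in a set $\bigcup \{ \CJ(t) : t \in \CM(m) \}$, which is finite by Lemma~\ref{width}. This is a contradiction.
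\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{one_sentence}}

\begin{notation}
Write $u \sqsubset w$ if $u \neq w$ and $u \in \CJ(w) \cup \CM(w)$. An element $w$ is \emph{terminal} if there is no $u \sqsubset w$. A \emph{cycle} of length $k \geq 1$ is a sequence $w_0 \sqsupset w_1 \sqsupset \dots \sqsupset w_k = w_0$. We denote by $C(\mbf L)$ the set of elements of\/ $\mbf L$ which are terminal or lie on a cycle.
\end{notation}

Cycles do occur in projective lattices. For example, $(0,1) \sqsubset (1,1) \sqsubset (0,1)$ in the product of a two-element and a three-element chain.

\begin{lemma}\label{core}
If\/ $\mbf K$ is finitely generated and satisfies $\sigma$, then $C(\mbf K)$ is finite and generates $\mbf K$.
\end{lemma}

\begin{proof}
Let $Y$ be a finite generating set. By Proposition~\ref{key}, the set
\[ B = \bigcup_{y \in Y} \big( A(y) \cup A^{\mathrm{op}}(y) \big) \]
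is finite. By Lemma~\ref{subterms}(2) and its dual we have:
\begin{equation}\tag{$\star\star$}
\begin{array}{l}
\text{if } u \sqsubset w \text{ and } u \notin B, \text{ then every term for } w \text{ over } Y\\
\text{has a proper subterm with value } u.
\end{array}
\end{equation}
Let $R(w)$ be the set of elements reachable from $w$ by a finite descending $\sqsubset$-path, including $w$ itself. Choose a term over $Y$ for each element of $B \cup \{w\}$, and let $T$ be the finite set of values of all their subterms. By $(\star\star)$, $u \sqsubset v \in T$ implies $u \in T$. Hence $R(w) \subseteq T$ is finite.

If $u \sqsubset w$ and $u \notin B$, then by $(\star\star)$ the shortest term for $u$ is shorter than the shortest term for $w$. So every cycle meets $B$, and the elements lying on cycles belong to the finite set $\bigcup_{b \in B} R(b)$. A terminal element $w$ has $\CJ(w) = \CM(w) = \{w\}$, so it is join and meet irreducible, and it belongs to $Y$. Thus $C(\mbf K)$ is finite.

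Finally, let $w \notin C(\mbf K)$. Since $w$ is not terminal, Lemma~\ref{width} expresses it as a finite join or a finite meet of elements $u \sqsubset w$. Since $w$ lies on no cycle, each of these satisfies $R(u) \subseteq R(w) \setminus \{w\}$. By induction on $|R(w)|$, every element of $\mbf K$ belongs to the sublattice generated by $C(\mbf K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{free_tame} and Proposition~\ref{tame_sigma}, $\mbf P$ satisfies $\sigma$, and hence so does $\mbf K$. Thus Lemma~\ref{core} applies to both lattices. Let $\mbf c = (c_1,\dots,c_k)$ enumerate $C(\mbf P)$. Choose $l$ such that each non-terminal $c_i$ lies on a cycle of length at most $l$. Let $\gamma(x)$ be a formula saying that $x$ is terminal or lies on a cycle of length at most $l$. Then $\gamma$ defines $C(\mbf P)$ in $\mbf P$.

For each $j$, the sentence ``every element on a cycle of length $j$ satisfies $\gamma$'' is true in $\mbf P$, and so in $\mbf K$. Therefore $\gamma$ defines $C(\mbf K)$ in $\mbf K$, and $C(\mbf K)$ has exactly $k$ elements.

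Suppose that $\mbf K \not\cong \mbf P$. Every enumeration $\mbf d$ of $C(\mbf K)$ generates $\mbf K$, and $\mbf c$ generates $\mbf P$. So for each of the finitely many such $\mbf d$ there is a quantifier-free formula $\theta_{\mbf d}$ true of $\mbf c$ in $\mbf P$ and false of $\mbf d$ in $\mbf K$. The sentence which asserts that there are distinct $x_1,\dots,x_k$, each satisfying $\gamma$, such that $\theta_{\mbf d}(\mbf x)$ holds for all $\mbf d$, is then true in $\mbf P$ and false in $\mbf K$. This contradicts $\mbf K \equiv \mbf P$.
\end{proof}

Notice that the proof applies to every finitely generated tame lattice $\mbf P$.

\begin{proof}[Proof of Theorem~\ref{one_sentence}]
Let $\sigma_n$ be the conjunction of $\sigma$ and of the following sentences.
\begin{enumerate}[(i)]
\item There are exactly $n$ terminal elements, and they are independent.
\item If $u \in \CJ(w)$, $q \in \CM(u)$ and $q \neq u$, then $q \nleq w$; and dually.
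\end{enumerate}
The terminal elements of $\mbf F_n$ are its free generators, so (i) holds in $\mbf F_n$. Let $u \in \CJ(w)$ in a free lattice. Apply Lemma~\ref{subterms}(1) to $I = \dn w$ and to any term for $w$ over the free generators. All the elements of the resulting set $S$ are prime under $w$, so $u \in S$. Thus $u$ is the value of a subterm, and either $u$ is a generator or $u = a \meet b$ with $a, b \nleq w$. In the first case $\CM(u) = \{u\}$. In the second, every $q \in \CM(u)$ lies above $a$ or above $b$. With the dual argument, this proves (ii), and it also shows that free lattices have no cycles. So $\mbf F_n$ satisfies $\sigma_n$. It satisfies the universal theory of $\mbf F_3$ by Fact~\ref{whitman}(3).

Now let $\mbf K$ be a finitely generated model of $\sigma_n$ and of the universal theory of $\mbf F_3$. It suffices to show that $\mbf K$ has no cycles. For then, by Lemma~\ref{core} and (i), $\mbf K$ is generated by $n$ independent elements, and $\mbf K \cong \mbf F_n$ by Fact~\ref{whitman}(2).

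Suppose that there is a cycle. Let $Z$ be the finite set consisting of its elements $w$ and of the members of the sets $\CJ(w)$ and $\CM(w)$. Every existential sentence true in $\mbf K$ is true in $\mbf F_3$. So there is an order embedding $z \mapsto \bar z$ of $Z$ into $\mbf F_3$ which preserves the equations $w = \bigvee \CJ(w) = \bigwedge \CM(w)$ for $w$ on the cycle.

Let $u \sqsubset w$ be consecutive elements of the cycle, say with $u \in \CJ(w)$; the other case is dual. Then $\CJ(u) = \{u\}$. As $u$ is not terminal, $u \notin \CM(u)$, and by (ii) no $q \in \CM(u)$ lies below $w$. Hence $\bar u = \bigwedge\{ \bar q : q \in \CM(u)\}$ is prime under $\bar w$, by Lemma~\ref{basic}(3). If $\bar u \leq p$ and $p$ is prime under $\bar w$, then $p \leq \bar v$ for some $v \in \CJ(w)$. This forces $v = u$ and $p = \bar u$. So $\bar u \in \CJ(\bar w)$, and $\bar u \sqsubset \bar w$. The image of the cycle is therefore a cycle in $\mbf F_3$, a contradiction.
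\end{proof}

\section{The positive theory of the completions}

We identify $\mbf F_n$ with the lattice of its principal ideals. Recall that positive sentences are preserved by surjective homomorphisms.

\begin{fact}[{\cite[Theorem~1.4 and Section~5]{NP1}}]\label{retract}
$\DM(\mbf F_n)$ is a sublattice of\/ $\Id(\mbf F_n)$ containing $\mbf F_n$, and it is a retract of\/ $\Id(\mbf F_n)$.
\end{fact}

Baker and Hales \cite{BH} showed that $\Id(\mbf L)$ is always a homomorphic image of a sublattice of an ultrapower of $\mbf L$. The next lemma is a variant of their construction, in which tameness allows us to use the whole ultrapower.

\begin{lemma}\label{ultrapower}
Let\/ $\mbf L$ be a sublattice of\/ $\Id(\mbf F_n)$ containing $\mbf F_n$, and let $\mathcal U$ be a non-principal ultrafilter on $\omega$. Then $\Id(\mbf F_n)$ is a homomorphic image of\/ $\mbf L^\omega/\mathcal U$. Hence $\PTh(\mbf L) \subseteq \PTh(\Id(\mbf F_n))$.
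\end{lemma}

\begin{proof}
For $\mbf I = (I_k : k < \omega)/\mathcal U$, let
\[ \rho(\mbf I) = \{ b \in F_n : b \in I_k \text{ for almost all } k \}. \]
This is an ideal of $\mbf F_n$, and $\rho$ clearly preserves meets. To see that it preserves joins, let $b \in \rho(\mbf I \join \mbf I')$. For almost all $k$ there are $c \in I_k$ and $c' \in I'_k$ with $b \leq c \join c'$. By Lemma~\ref{free_tame} we then have $b \leq \bigvee S_k$ for some set $S_k \subseteq J(b)$ of elements prime under $c \join c'$, so that $S_k \subseteq I_k \cup I'_k$. As $J(b)$ is finite, almost all $S_k$ are equal to a single set $S$, and each element of $S$ lies in $\rho(\mbf I)$ or in $\rho(\mbf I')$. Thus $b \in \rho(\mbf I) \join \rho(\mbf I')$.

Since $\mbf F_n$ is countable, each of its ideals is the union of an increasing sequence of principal ideals, and it is the image of that sequence under $\rho$. So $\rho$ is onto. The last assertion follows from \L o\'s's theorem.
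\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Apply Lemma~\ref{ultrapower} to $\mbf L = \mbf F_n$ and to $\mbf L = \DM(\mbf F_n)$. Together with Fact~\ref{retract}, this gives
\[ \PTh(\mbf F_n) \subseteq \PTh(\Id(\mbf F_n)) = \PTh(\DM(\mbf F_n)). \]
The inclusion is strict because, by \cite[Theorem~1.3]{NP1}, some positive sentence is true in $\DM(\mbf F_n)$ and false in $\mbf F_n$.

For the second part we use the usual splitting of a lattice along a partition of its generators (cf.\ \cite[Lemma~1.4]{FJN}). For $\mbf z = (z_1,\dots,z_n)$, let $\psi(x,\mbf z)$ be the conjunction, over all $S \subseteq \{1,\dots,n\}$, of the positive formulas
\[ \bigwedge_{i \in S} z_i \leq x \quad \op{OR} \quad x \leq \bigvee_{i \notin S} z_i, \]
where a disjunct with an empty meet or join is omitted. For fixed $\mbf z$, each of these formulas defines a sublattice containing $z_1,\dots,z_n$. Hence the two sentences
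\[ \exists \mbf z\, \forall x\ \psi(x,\mbf z), \qquad \forall x_0 \dots \forall x_n\, \exists \mbf z\ \big(\psi(x_0,\mbf z) \ \& \ \cdots \ \& \ \psi(x_n,\mbf z)\big) \]
hold in $\mbf F_n$. By the first part they also hold in $\DM(\mbf F_n)$ and $\Id(\mbf F_n)$.

Suppose now that, in some lattice, $x$ is join prime and meet prime and $\psi(x,\mbf z)$ holds. Take $S = \{i : z_i \nleq x\}$. The first disjunct fails as $x$ is meet prime. So, as $x$ is join prime, $x \leq z_i$ for some $i \notin S$, that is, $x = z_i$. Therefore both sentences fail in every lattice with more than $n$ elements which are join prime and meet prime. The $m$ generators of $\mbf F_m$ remain join prime and meet prime in $\Id(\mbf F_m)$, because the join of two ideals is generated by the joins of their elements and their meet by the meets. They then have the same property in the sublattice $\DM(\mbf F_m)$, and this completes the proof.
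\end{proof}

\end{document}
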